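\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lema}[theo]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\oB}{\overline{B}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}
\title{{\Large Newform Dedekind sums\\ and the Two Conjecture}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the image of the newform Dedekind sum attached to two
primitive Dirichlet characters $\chi_1,\chi_2$ of conductors
$q_1,q_2>1$. The image of $\Gamma_1(q_1q_2)$, and of each of its
congruence subgroups, is $2\Z[\chi_1,\chi_2]$. This proves the Two
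Conjecture of De Leon and McCormick, and its generalization by
Knight, Matos, Sefidi and Young, with no restriction on the orders of
the characters. For the sums of any weight $k\geq 2$ we obtain a
congruence modulo $2(k-1)$, and we express the group generated by
their values in terms of generalized Bernoulli numbers. The formula
is used to show that this group has the form conjectured by
Tranbarger, although the values themselves need not form a group when
$k>2$.
\end{abstract}

\section{Introduction}

The multiplier of the $\eta$-function, the number of lattice points
in a triangle and the signature defect of a lens space are all
expressed by the classical Dedekind sum \cite{RG}, \cite{HZ}. If
$\log\eta$ is replaced by an integral of the Eisenstein series
attached to two Dirichlet characters, one arrives at the newform
Dedekind sum.

Let $k\geq 2$, and let $\chi_1,\chi_2$ be primitive characters of
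conductors $q_1,q_2>1$ with $\chi_1\chi_2(-1)=(-1)^k$. Put
$N=q_1q_2$ and $\OO=\Z[\chi_1,\chi_2]$, and let
$\oB_l(x)=B_l(\{x\})$ be the periodic Bernoulli function. For coprime
integers $a,c$ with $c>0$ and $N\mid c$, the {\bf newform Dedekind
sum} of weight $k$ is
\begin{equation}
\label{def}
S_k(a,c)=c^{k-2}\sum_{j\bmod c}\ \sum_{n\bmod q_1}
\overline{\chi}_2(j)\,\overline{\chi}_1(n)\,
\oB_1\Big(\frac jc\Big)\,\oB_{k-1}\Big(\frac{aj}c+\frac n{q_1}\Big).
\end{equation}
If one of the two arguments is an integer then $q_2\mid j$, so the
convention for $\oB_l$ at the integers does not matter. The sum of
weight two was studied by Stucker, Vennos and Young \cite{SVY}. The
sums of higher weight, with this normalization, are the sums
$\widetilde S_{\chi_1,\chi_2,k}$ of Tranbarger \cite{Tr}. We call the
pair $(a,c)$ {\em principal} if $a\equiv 1\pmod N$, that is, if it is
the first column of a matrix in $\Gamma_1(N)$. Let $\Lambda_k$ be the
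additive group generated by the values of $S_k$ at principal pairs.

In weight two we write $S(\gamma)=S_2(a,c)$ for
$\gamma=\mat abcd\in\Gamma_0(N)$ with $c>0$, and we put
$S(-\gamma)=S(\gamma)$ and $S(\gamma)=0$ for $c=0$. The restriction
of $S$ to $\Gamma_1(N)$ is a homomorphism \cite{SVY}, so
$S(\Gamma_1(N))=\Lambda_2$.

The possible values of the classical sum were conjectured by
Girstmair \cite{Gi}, and his conjecture was recently proved by
L\"ageler \cite{La}. Less has been known about (\ref{def}). Majure
\cite{Ma} proved that $\Lambda_2$ is a lattice of full rank in
$\Q(\chi_1,\chi_2)$. The {\em Two Conjecture} of De Leon and
McCormick, see \cite{KMSY}, \cite{Tr}, says that $\Lambda_2=2\Z$ when
both characters are quadratic. They verified it for prime conductors
below $30$. Knight, Matos, Sefidi and Young \cite{KMSY} proved that
$\Lambda_2\subset\gcd(q_1,q_2)^{-1}\OO$, and conjectured that
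$\Lambda_2=2\OO$ whenever $\Q(\chi_1,\chi_2)$ is a quadratic field.
For quadratic characters and arbitrary $k$, Tranbarger \cite{Tr}
conjectured that the image of $\Gamma_1(N)$ is $\delta\Z$ or
$(\delta/q_1)\Z$ for some divisor $\delta$ of $2k-2$. These
conjectures are special cases of two questions.

\medskip\noindent
{\bf Questions:}
\begin{enumerate}
\item[(A)] Which numbers are values of the newform Dedekind sum of
weight two?
\item[(B)] What is the group $\Lambda_k$, for an arbitrary weight and
an arbitrary pair of characters?
\end{enumerate}

Our first theorem contains both conjectures in weight two. Together
with Proposition~\ref{gamma0} it answers (A).

\begin{theo}
\label{two}
Let $k=2$. Then $S(\Gamma_1(N))=2\OO$. More generally,
$S(\Gamma)=2\OO$ for every congruence subgroup
$\Gamma\subset\Gamma_1(N)$.
\end{theo}

The answer to (B) involves the generalized Bernoulli numbers. For a
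primitive character $\chi$ of conductor $q>1$ they are
$B_{l,\chi}=q^{l-1}\sum_{n=1}^q\chi(n)B_l(n/q)$. Define
\begin{equation}
\label{P}
P(x)=\frac1k\sum_{l=2}^{k-1}\binom kl
B_{l,\overline{\chi}_1}\,B_{k-l,\overline{\chi}_2}\,x^{l-1}.
\end{equation}
For $k=2$ this polynomial is zero.

\begin{theo}
\label{main}
Let $k\geq 2$.
\begin{enumerate}
\item[{\rm (a)}] For every principal pair $(a,c)$,
\[
S_k(a,c)\equiv S_k(1,c)=P(c/q_1)\pmod{2(k-1)\OO}.
\]
\item[{\rm (b)}] $\displaystyle
\Lambda_k=2(k-1)\OO+\sum_{t=1}^{k-2}\Z\,P(tq_2)$.
\end{enumerate}
\end{theo}

\begin{cor}
\label{composite}
If $q_1$ is not a prime power, then $\Lambda_k=2(k-1)\OO$. If $q_1$
is a power of a prime $p$, then $\Lambda_k/2(k-1)\OO$ is a finite
$p$-group.
\end{cor}

\begin{cor}
\label{quadratic}
If $\chi_1$ and $\chi_2$ are quadratic, then $\Lambda_k=\delta\Z$ or
$\Lambda_k=(\delta/q_1)\Z$ for some divisor $\delta$ of $2k-2$.
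\end{cor}

Corollary~\ref{quadratic} is Tranbarger's conjecture with the image
understood as the group generated by the values. This group is what
his tables record. If the image is understood as the set of values,
the conjecture is false, as we show at the end of
Section~\ref{sec:cor}. In weight two the set of values can be
described on the whole of $\Gamma_0(N)$.

\begin{prop}
\label{gamma0}
Let $k=2$ and
$\beta=B_{1,\overline{\chi}_1}B_{1,\overline{\chi}_2}$. If $d$ is an
odd integer with $ad\equiv1\pmod c$, then
\begin{equation}
\label{eq:gamma0}
S_2(a,c)\equiv\big(1-d\,\overline{\chi}_2(d)\big)\beta\pmod{2\OO}.
\end{equation}
The set of all values of $S_2$ is the union of the cosets
$(1-d\,\overline{\chi}_2(d))\beta+2\OO$, where $d$ runs over the
integers prime to $2N$. For even characters it is $2\OO$.
\end{prop}

The closest earlier work of a general kind is that of Stevens
\cite{St}, who relates the periods of Eisenstein series of weight two
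to special values of twisted $L$-functions. For modular symbols of
Eisenstein series of higher weight see Heumann and Vatsal \cite{HV}.
Our proofs do not use twisted $L$-values. The congruence in
Theorem~\ref{main} is elementary. It rests on the regularization of
the Bernoulli distribution that is familiar from the theory of
cyclotomic fields \cite[Chapter~12]{Wa}. To show that no stronger
congruence holds we pass to weight two by a Kummer-type congruence,
and then prove that a certain modular unit has no modular $p$th root.
The use of bounded denominators for this purpose goes back to Kubert
and Lang \cite[Chapter~4]{KL}. Modular units and bounded denominators
are also the tools of \cite{La}.

We shall need three known results. Write $e(z)=\exp(2\pi iz)$.

\begin{theo}{\rm (Stucker, Vennos, Young \cite{SVY})}
\label{svy}
Let $k=2$. Then $S(\gamma\gamma_0)=S(\gamma)+S(\gamma_0)$ for
$\gamma\in\Gamma_1(N)$ and $\gamma_0\in\Gamma_0(N)$. If
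$\gamma=\mat ab{tN}d\in\Gamma_1(N)$ and $\gamma'=\mat d{-t}{-bN}a$,
then $S(\gamma)=\chi_1(-1)S'(\gamma')$, where $S'$ is the sum with
$\chi_1$ and $\chi_2$ interchanged.
\end{theo}

\begin{theo}{\rm (\cite[Chapter~2, \S1]{KL})}
\label{siegel}
Let $x,y\in\frac1L\Z$ with $0<x<1$, and let
\[
g_{x,y}(z)=e\big(B_2(x)z/2\big)\prod_{m\geq0}\big(1-e((m+x)z+y)\big)
\prod_{m\geq1}\big(1-e((m-x)z-y)\big).
\]
Then $g_{x,y}^{12L}$ is a modular function for $\Gamma(L)$ without
zeros or poles in the upper half-plane.
\end{theo}

\begin{theo}{\rm (\cite[Theorem~3.52]{Sh})}
\label{shimura}
The space of cusp forms of a given weight $\geq2$ on $\Gamma_1(M)$
has a basis of forms with Fourier coefficients in $\Z$. Hence a cusp
form with coefficients in a number field has bounded denominators.
\end{theo}

\subsection{The sum as a function of both $a$ and $c$}

From now on we abbreviate
\[
\chi=\overline{\chi}_1,\qquad \psi=\overline{\chi}_2,\qquad
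r=k-1,\qquad c'=c/q_1 .
\]
Thus $q_2\mid c'$. For a prime $p$ let $\Z_{(p)}$ be the localization
of $\Z$ at $p$, and let $\OO_p=\OO\otimes\Z_{(p)}$. Recall that the
conductor of a primitive character is never $2$ modulo $4$.

Let $\omega$ be one of the characters $\chi,\psi$, and let $q$ be its
conductor. Primitivity gives
\begin{equation}
\label{prim}
\sum_{t\bmod \ell}\omega(n+tq/\ell)=0
\qquad\mbox{for all $n$ and all primes $\ell\mid q$}.
\end{equation}
The rational function $A_\omega(T)=\sum_{n>0}\omega(n)T^n$ satisfies
$A_\omega(1/T)=-\omega(-1)A_\omega(T)$, and it has the expansion
\begin{equation}
\label{A}
A_\omega(\exp x)=-\sum_{l\geq1}B_{l,\omega}\frac{x^{l-1}}{l!}.
\end{equation}
In particular $B_{l,\omega}=0$ unless $\omega(-1)=(-1)^l$. The next
lemma is of a classical kind, see Carlitz \cite{Ca}. We prove the
form that we need.

\begin{lema}
\label{bern}
Let $p$ be a prime and $l\geq1$. Then $pB_{l,\omega}\in\OO_p$. If $q$
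is not a power of $p$, then $B_{l,\omega}/l\in\OO_p$, and moreover
$B_{l,\omega}/l\in2\OO_p$ for $l\geq2$.
\end{lema}

\pf Suppose that $q$ has a prime factor $\ell\neq p$. The series
$\sum a_nx^n/n!$ with $a_n\in\OO_p$ form a ring $H$, in which a
series is invertible if $a_0$ is a unit. By (\ref{prim}), the product
of $A_\omega(T)$ and $\Sigma(T)=\sum_{t=0}^{\ell-1}T^{tq/\ell}$ is a
polynomial over $\OO$. Since $\Sigma(1)=\ell$, we get
$A_\omega(\exp x)\in H$, that is, $B_{l,\omega}/l\in\OO_p$.

The factor $2$ matters only for $p=2$. Then $\ell$ is odd, and we may
use $\Sigma(T)=\sum_{|t|<\ell/2}T^{tq/\ell}$ instead. The Laurent
polynomial $U=A_\omega\Sigma$ satisfies $U(1/T)=\pm U(T)$, and
$\exp(nx)\pm\exp(-nx)\in2H$. So modulo $2H$ the series $U(\exp x)$ is
constant and $\Sigma(\exp x)$ is $1$. Hence $A_\omega(\exp x)$ is
constant modulo $2H$, as claimed.

Finally let $q$ be a power of $p$. We have
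\[
B_{l,\omega}=\sum_{m=0}^l\binom lm B_m\,q^{m-1}
\sum_{n=1}^q\omega(n)n^{l-m}.
\]
For $m=0$ the inner sum is divisible by $q/p$, by (\ref{prim}). For
$m\geq1$ we have $pB_m\in\Z_{(p)}$ by the von Staudt--Clausen
theorem. \done

The value at $a=1$ is found from the generating function of a cone,
in the manner of Shintani \cite{Shi}. For $k=2$ the following
statement is in \cite{NRY}.

\begin{prop}
\label{one}
$S_k(1,c)=P(c')$.
\end{prop}

\pf Put $w(j,m)=\psi(j)\chi((m-j)/c')$ if $c'\mid m-j$, and
$w(j,m)=0$ otherwise. This function has period $c$ in each variable,
and it vanishes if $c\mid j$ or $c\mid m$. For $x,y<0$ let
\[
G(x,y)=\sum_{j,m>0}w(j,m)\exp(jx+my)
=\sum_{0<j,m<c}w(j,m)\,\frac{\exp(jx)}{1-\exp(cx)}\,
\frac{\exp(my)}{1-\exp(cy)}.
\]
By the generating function of the Bernoulli polynomials, the
coefficient of $x^0y^{r-1}$ in the Laurent expansion of $G$ is
$S_k(1,c)/r!$.

Now write $m=j+c'n$, and treat the terms with $n>0$ and $n<0$
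separately. Since $\psi(j)=\psi(m)$, we obtain
\[
G(x,y)=A_\psi(\exp(x+y))\,
\big(A_\chi(\exp c'y)+\chi(-1)A_\chi(\exp c'x)\big).
\]
This function is holomorphic at the origin, and
$\chi(-1)A_\chi(1)=-A_\chi(1)$. So by (\ref{A})
\[
G(0,y)=\sum_{u\geq1}B_{u,\psi}\frac{y^{u-1}}{u!}\cdot
\sum_{l\geq2}B_{l,\chi}\frac{(c'y)^{l-1}}{l!}.
\]
The coefficient of $y^{r-1}$ here is $P(c')/r!$. \done

We record two other forms of (\ref{P}), namely
\begin{align}
\frac{P(c')}r&=\sum_{l=2}^{k-1}\binom{k-2}{l-1}
\frac{B_{l,\chi}}l\,\frac{B_{k-l,\psi}}{k-l}\,c'^{\,l-1}\label{P1}\\
&=\sum_{l=2}^{k-1}\binom{k-2}{l-2}B_{l,\chi}\,B_{k-l,\psi}\,
\frac{c'^{\,l-1}}{l(l-1)}.\label{P2}
\end{align}

To compare a general $a$ with $a=1$, let $d$ be an odd integer prime
to $c$. For an odd function $g:\Z\to\mathbb C$ of period $c$ put
\[
\langle g,d\rangle=\sum_{m\bmod c}g(m)\,\oB_1\Big(\frac{dm}c\Big).
\]

\begin{lema}
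\label{odd}
\begin{enumerate}
\item[{\rm (i)}] If $g$ takes values in an additive group $V$, then
$\langle g,d\rangle-d\langle g,1\rangle\in2V$.
\item[{\rm (ii)}] If $g$ has period $D\mid c$, then
$\langle g,d\rangle=\sum_{m\bmod D}g(m)\oB_1(dm/D)$. In particular
$\langle g,1\rangle=\sum_{m=0}^{D-1}g(m)m/D$.
\end{enumerate}
\end{lema}

\pf For $0<m<c$ the number
\[
E(m)=\oB_1(dm/c)-d\,\oB_1(m/c)=\frac{d-1}2-\Big\lfloor\frac{dm}c\Big\rfloor
\]
is an integer, and $E(c-m)=-E(m)$. As $g$ vanishes at $0$, and at
$c/2$ if $c$ is even, the difference in (i) is
$2\sum_{0<m<c/2}g(m)E(m)$. Part (ii) follows from the multiplication
formula for $\oB_1$ and from $\sum_{m\bmod D}g(m)=0$. \done

The function to which this lemma is applied is $h=\psi R$, where
\begin{equation}
\label{R}
R(m)=\frac{c^{r-1}}r\sum_{n=1}^{q_1}\chi(n)\,
\oB_r\Big(\frac mc+\frac n{q_1}\Big).
\end{equation}
It has period $c$, and it is odd because $\chi\psi(-1)=(-1)^{r+1}$.
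Choose an odd $d$ with $ad\equiv1\pmod c$. This is always possible:
if $c$ is even every inverse is odd, and otherwise we may add $c$ to
$d$. The substitution $j=dm$ in (\ref{def}) gives
\begin{equation}
\label{Sh}
S_k(a,c)=r\,\psi(d)\,\langle h,d\rangle .
\end{equation}

Replacing $\oB_r$ by $B_r$ in (\ref{R}) gives a polynomial in $m$. By
the addition formula for $B_r$ it equals
\begin{equation}
\label{Pi}
\Pi(m)=\sum_{l=1}^r\binom{r-1}{l-1}B_{l,\chi}\,
\frac{c'^{\,l-1}}l\,m^{r-l}.
\end{equation}
The function $\psi\Pi$ is odd. Since $B_r(x+1)-B_r(x)=rx^{r-1}$, the
number $c^{r-1}(B_r(x)-\oB_r(x))/r$ is an integer for
$x\in\frac1c\Z$. Therefore
\begin{equation}
\label{RPi}
R(m)\equiv\Pi(m)\pmod\OO\qquad\mbox{for all }m\in\Z.
\end{equation}

One more piece of notation is needed. For a prime $p$ and $\nu\geq1$
let $\rho_\nu:\Z\to\Z$ be an odd function with
$\rho_\nu(m)\equiv m\pmod{p^\nu}$, of period $p^\nu$ if $p$ is odd
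and of period $2^{\nu+1}$ if $p=2$. We take the residue of least
absolute value modulo the period, except that for $p=2$ the class of
$2^\nu$ is sent to $0$.

\medskip
\noindent{\bf Proof of Theorem~\ref{main}(a):} In view of
Proposition~\ref{one} and (\ref{Sh}), it suffices to show for every
prime $p$ that
$\langle h,d\rangle-\langle h,1\rangle\in2\OO_p$. Here
$d\equiv1\pmod N$, and the difference does not depend on the choice
of $d$.

Suppose that $g$ is an odd function of period $N$ such that $h-g$
takes values in $\OO_p$. Then $\langle g,d\rangle=\langle g,1\rangle$
by Lemma~\ref{odd}(ii). Lemma~\ref{odd}(i), applied to $h-g$, gives
\begin{equation}
\label{key}
\langle h,d\rangle-\langle h,1\rangle\equiv
(d-1)\Big(\frac{P(c')}r-\langle g,1\rangle\Big)\pmod{2\OO_p}.
\end{equation}
We shall choose $g$ and $d$ so that the right side lies in $2\OO_p$.

\smallskip
{\em Case 1: $p\nmid c'$.} Modulo $\OO_p$ the polynomial $\Pi$ has a
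period which is a power of $p$. By (\ref{RPi}) it also has period
$c$. The greatest common divisor of these periods divides $q_1$, so
$h$ has period $N$ modulo $\OO_p$. Let $g$ be the function of period
$N$ which agrees with $h$ for $-N/2<m\leq N/2$. It is odd, since
$h(N/2)=0$ when $N$ is even. The $p$-part of $c$ divides $q_1$, and
$a\equiv1\pmod{q_1}$. So we can choose the odd inverse $d$ congruent
to $1$ modulo an arbitrarily high power of $p$. The right side of
(\ref{key}) then lies in $2\OO_p$.

\smallskip
{\em Case 2: $p\mid c'$.} Let $\epsilon_1$ be $1$ if $p\mid q_1$ and
$0$ otherwise, and define $\epsilon_2$ likewise. The numbers
$c'^{\,l-1}/l$ for $l\geq1$ and $c'^{\,l-1}/(l(l-1))$ for $l\geq2$
lie in $\Z_{(p)}$. By Lemma~\ref{bern}, (\ref{Pi}) and (\ref{P2}),
the polynomial $p^{\epsilon_1}\Pi$ has coefficients in $\OO_p$, and
$p^{\epsilon_1+\epsilon_2}P(c')/r\in\OO_p$. Now $d-1$ is even and
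divisible by $N$, and an even conductor is divisible by $4$. Hence
$d-1\in2p^{\epsilon_1+\epsilon_2}\Z_{(p)}$, and
$(d-1)P(c')/r\in2\OO_p$.

If $p\nmid q_1$, we take $g=0$ and are done. If $p\mid q_1$, we take
\[
g(m)=\psi(m)\,\Pi(\rho_1(m)).
\]
This function is odd and has values in $p^{-1}\OO_p$, and $h-g$ has
values in $\OO_p$. The period $p^*\in\{p,4\}$ of $\rho_1$ divides
$q_1$, so $g$ has period $N$. We claim that
\begin{equation}
\label{g1}
\langle g,1\rangle\in\frac1{pq_2}\,\OO_p .
\end{equation}
If $p\mid q_2$, then $g$ has period $q_2$ and (\ref{g1}) follows from
Lemma~\ref{odd}(ii). If $p\nmid q_2$, we use that lemma with
$D=p^*q_2$. Since $\sum_{t\bmod q_2}\psi(m+p^*t)=0$, we get
\[
\langle g,1\rangle=\sum_{m=0}^{p^*-1}\Pi(\rho_1(m))
\sum_{t=0}^{q_2-1}\psi(m+p^*t)\,\frac t{q_2},
\]
and (\ref{g1}) holds again. It follows that
$(d-1)\langle g,1\rangle\in(q_1/p)\OO_p\subset2\OO_p$. \done

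\subsection{Sums not divisible by a given prime}

The aim of this section is Proposition~\ref{sharp}, which says that
the modulus in Theorem~\ref{main}(a) cannot be improved. Its proof
uses sums of weight two with more general coefficients.

Let $Q$ be a multiple of $q_2$. We call $f:\Z^2\to\Z$ a {\em test
function} if it satisfies the following conditions.
\begin{itemize}
\item $f(j,n)$ has period $Q$ in $j$ and period $q_1$ in $n$, and
$f(-j,-n)=f(j,n)$.
\item $f(j,n)=0$ if $q_2\mid j$.
\item $\sum_{t\bmod\ell}f(j,n+tq_1/\ell)=0$ for all $j,n$ and all
primes $\ell\mid q_1$.
\end{itemize}
Put $\xi=e(1/q_1)$ and $T=e(z)$, where $z$ lies in the upper
half-plane, and define
\[
\LL_f(z)=\sum_{j\geq1}\ \sum_{n\bmod q_1}f(j,n)\log(1-\xi^nT^j),
\qquad u_f=\exp\LL_f .
\]
Thus $u_f\in1+T\Z[\xi][[T]]$. For $c>0$ divisible by $Qq_1$ let
\[
S_f(a,c)=\sum_{j\bmod c}\ \sum_{n\bmod q_1}f(j,n)\,
\oB_1\Big(\frac jc\Big)\oB_1\Big(\frac{aj}c+\frac n{q_1}\Big).
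\]
The following is a version of the transformation law of the
generalized $\eta$-functions.

\begin{prop}
\label{period}
Let $L=Qq_1$. Then $u_f^{24L}$ is a modular function for
$\Gamma_1(LQ)$. For $\gamma=\mat abcd\in\Gamma_1(LQ)$ the difference
$\kappa(\gamma)=\LL_f(\gamma z)-\LL_f(z)$ is independent of $z$. The
map $\kappa$ is a homomorphism into $(2\pi i/24L)\Z$, and
$\kappa(\gamma)=-\pi i\,S_f(a,c)$ if $c>0$.
\end{prop}

\pf Since $f$ is even and $\sum_{n\bmod q_1}f(j,n)=0$, we have
\[
u_f(z)^2=\prod_{0<j<Q}\ \prod_{n\bmod q_1}g_{j/Q,\,n/q_1}(Qz)^{f(j,n)}.
\]
By Theorem~\ref{siegel}, $u_f^{24L}$ is a modular function for
$\Gamma(LQ)$. It is also invariant under $z\mapsto z+1$, hence under
$\Gamma_1(LQ)$. This proves everything except the last formula.

Let $c>0$ and $\phi(y)=\LL_f(a/c+iy)$. We also have
$\phi(y)=\kappa(\gamma)+\LL_f(-d/c+i/(c^2y))$. So $\phi(y)$ decays
exponentially as $y\to\infty$, and $\phi(y)-\kappa(\gamma)$ decays
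exponentially in $1/y$ as $y\to0$. Consequently the Mellin transform
of $\phi$ is meromorphic, with residue $\kappa(\gamma)$ at $s=0$. Put
$x_{jn}=aj/c+n/q_1$. This is not an integer when $f(j,n)\neq0$. For
${\rm Re}\,s>1$, termwise integration gives
\[
\int_0^\infty\phi(y)y^{s-1}dy=-\frac{\Gamma(s)}{(2\pi c)^s}
\sum_{j=1}^c\ \sum_{n\bmod q_1}f(j,n)\,\zeta(s,j/c)
\sum_{l\geq1}\frac{e(lx_{jn})}{l^{s+1}},
\]
where $\zeta(s,x)$ is the Hurwitz zeta function. As
$\zeta(0,x)=-B_1(x)$, we find
\[
\kappa(\gamma)=-\sum_{j,n}f(j,n)\,\oB_1(j/c)\,\log\big(1-e(x_{jn})\big).
\]
For $x\notin\Z$ we have $\log(1-e(x))=\log|1-e(x)|+\pi i\,\oB_1(x)$.
The real parts cancel under $(j,n)\mapsto(-j,-n)$, and the imaginary
parts give the stated formula. \done

Let $W=1+T\Z[\xi][[T]]$, a multiplicative group.

\begin{lema}
\label{root}
Let $p$ be a prime. Suppose that either $p\nmid q_1$, or
$f(j,n)\equiv0\pmod p$ whenever $p\mid j$. If $u_f$ is a $p$th power
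in $W$, then $f\equiv0\pmod p$.
\end{lema}

\pf The first nonzero coefficient after the constant term of a $p$th
power in $W$ lies in $p\Z[\xi]$. We assume that $f\not\equiv0$, and
multiply $u_f$ by a $p$th power so as to violate this.

Write $q_1=p^bq_0$ with $p\nmid q_0$. Consider a $j\geq1$ for which
$f(j,\cdot)\not\equiv0\pmod p$. Let $\nu=\nu(j)\leq b$ be the largest
integer such that $f(j,\cdot)$ modulo $p$ has period $q'=q_1/p^\nu$.
Choose a function $f_j:\Z/q'\to\Z$ congruent to $f(j,\cdot)$ modulo
$p$. The number $\xi'=\xi^{p^\nu}$ is a primitive $q'$th root of
unity. Up to a $p$th power in $W$, the factor
$\prod_n(1-\xi^nT^j)^{f(j,n)}$ of $u_f$ equals
\begin{equation}
\label{factor}
\prod_{n\bmod q'}\big(1-\xi'^{\,n}T^{jp^\nu}\big)^{f_j(n)}
=1-\alpha_jT^{jp^\nu}+\cdots,\qquad
\alpha_j=\sum_{n\bmod q'}f_j(n)\,\xi'^{\,n}.
\end{equation}

We claim that $\alpha_j\notin p\Z[\xi]$. Otherwise $\alpha_j/p$ is an
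algebraic integer, so it lies in $\Z[\xi']$. Then the cyclotomic
polynomial $\Phi_{q'}$ divides the nonzero polynomial
\[
F(X)=\sum_{n=0}^{q'-1}f_j(n)X^n\in\F_p[X].
\]
Write $q'=p^sq_0$. By the third property of a test function, $F$ is
also divisible by $X^{q'/\ell}-1=(X^{q_0/\ell}-1)^{p^s}$ for every
prime $\ell\mid q_0$. Over $\F_p$ the polynomials $\Phi_m$ with
$m\mid q_0$ are pairwise coprime, and
$\Phi_{q'}=\Phi_{q_0}^{\varphi(p^s)}$. So $F$ is divisible by
$(X^{q_0}-1)^{\varphi(p^s)}$. If $s=0$ this is impossible, because
$\deg F<q_0$. If $s\geq1$, it shows that $X^{q'}-1$ divides
$(X^{q'/p}-1)F$. This means that $f_j$ has period $q'/p$ modulo $p$,
contrary to the choice of $\nu$. The claim follows.

The exponents $jp^{\nu(j)}$ are pairwise distinct. Indeed, by
hypothesis either all $\nu(j)$ are zero, or all the $j$ that occur
are prime to $p$. The product of the series (\ref{factor}) differs
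from $u_f$ by a $p$th power in $W$. Its first coefficient after the
constant term is $-\alpha_j$, for the $j$ with the least exponent.
This is the required contradiction. \done

\begin{prop}
\label{sharp}
Let $p$ be a prime, let $M$ be a positive multiple of $N$, and let
$\lambda:\OO\to\Z$ be an additive map which is not zero modulo $p$.
If $k=2$, assume that $p\nmid q_1$ or $p\mid q_2$. Then there is a
principal pair $(a,c)$ with $M\mid c$ and $a\equiv1\pmod M$ such that
\[
\lambda\left(\frac{S_k(a,c)-S_k(1,c)}{2r}\right)\not\equiv0\pmod p .
\]
\end{prop}

\pf Suppose that there is no such pair. Extend $\lambda$ linearly to
$\OO\otimes\Q$. Put $\theta=\rho_3^{\,r-1}$, with $\theta=1$ if
$r=1$, and define
\[
f(j,n)=\theta(j)\,\lambda\big(\psi(j)\chi(n)\big).
\]
This is a test function with $Q=p^4q_2$. The numbers
$\psi(j)\chi(n)$ with $p\nmid j$ span $\OO$ over $\Z$, so
$f\not\equiv0\pmod p$. The hypothesis of Lemma~\ref{root} holds. For
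$k\geq3$ this is because $p\mid j$ implies $p\mid\theta(j)$, and for
$k=2$ it follows from our assumption.

\smallskip
{\em Step 1: reduction to weight two.} Let $R_1$ be the function
(\ref{R}) with $r$ replaced by $1$. Then
$R_1\equiv B_{1,\chi}\pmod\OO$, so $pR_1$ takes values in $\OO_p$.
Fix $m$, and let $m_n$ be the residue of $m+c'n$ modulo $c$ in
$[0,c)$. Then $R_1(m)=\sum_n\chi(n)m_n/c$, and
\[
R(m)=\frac1r\sum_{l=0}^r\binom rlB_l\,c^{l-1}\sum_n\chi(n)\,m_n^{r-l}.
\]
Since $m_n\equiv m\pmod{c'}$, all the inner sums are divisible by
$c'$. For $l=0$ we use the finer congruence
$m_n^r\equiv m^r+rm^{r-1}(m_n-m)\pmod{c'^2}$. We conclude that
\begin{equation}
\label{kummer}
R(m)-m^{r-1}R_1(m)\in\frac{c'}C\,\OO
\end{equation}
for a positive integer $C$ which depends only on $r$ and $q_1$.

Let $L=Qq_1$. Applying Proposition~\ref{period} to the matrices
$\mat10{tLQ}1$ gives $S_f(1,tLQ)=tS_f(1,LQ)$. Also $P(0)=0$. So we
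can choose a common multiple $M_1$ of $M$ and $LQ$ such that
\[
\frac{c'}C\in p^2\Z_{(p)},\qquad S_f(1,c)\in p^2\Z_{(p)},\qquad
\frac{P(c')}r\in p^2\OO_p
\]
whenever $M_1\mid c$.

Let $(a,c)$ be a principal pair with $M_1\mid c$ and
$a\equiv1\pmod{M_1}$, and let $d$ be an odd inverse of $a$ modulo
$c$. The function $h_1=\theta\psi R_1$ is odd and has period $c$. As
in (\ref{Sh}), we have $S_f(a,c)=\lambda(\langle h_1,d\rangle)$. By
(\ref{kummer}) and the congruence $\theta(m)\equiv m^{r-1}\pmod{p^3}$,
the function $h-h_1$ takes values in $p^2\OO_p$. Now
Lemma~\ref{odd}(i) gives
\[
\lambda\Big(\frac{S_k(a,c)}r\Big)-S_f(a,c)\equiv
d\left(\lambda\Big(\frac{P(c')}r\Big)-S_f(1,c)\right)\equiv0
\pmod{p^2\Z_{(p)}}.
\]
Our assumption and the choice of $M_1$ give
$\lambda(S_k(a,c)/r)\in2p\Z_{(p)}$. Hence
\begin{equation}
\label{div}
S_f(a,c)\in2p\Z_{(p)} .
\end{equation}

\smallskip
{\em Step 2: extraction of a root.} Every element of $\Gamma_1(M_1)$
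is a translation, or has $c>0$, or has an inverse with $c>0$. The
homomorphism $\kappa$ vanishes on translations. So (\ref{div}) and
Proposition~\ref{period} show that
$\kappa(\Gamma_1(M_1))\subset2\pi ip\,\Z_{(p)}$. If $w$ is the part
of $24L$ prime to $p$, then
$w\kappa(\Gamma_1(M_1))\subset2\pi ip\,\Z$. The function
\[
v=\exp(w\LL_f/p)
\]
is therefore invariant under $\Gamma_1(M_1)$. It is holomorphic in
the upper half-plane, and it is meromorphic at the cusps because a
power of it is. Its expansion lies in $1+T\Q(\xi)[[T]]$.

For a large integer $s$ the product $v\Delta^s$ is a cusp form, where
$\Delta=T\prod_{n\geq1}(1-T^n)^{24}$. By Theorem~\ref{shimura}, the
coefficients of $v$ have bounded denominators. Fix a prime ideal of
$\Z[\xi]$. For series with bounded denominators, the least valuation
of a coefficient is additive under multiplication, by Gauss's lemma.
It is zero for $v^p=u_{wf}\in W$, so it is zero for $v$. Thus
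$v\in W$. Lemma~\ref{root}, applied to $wf$, gives
$f\equiv0\pmod p$. This is a contradiction. \done

We shall apply Proposition~\ref{sharp} through the following
observation. If $V$ is a proper subgroup of $\OO$, then $\OO/V$ maps
onto some $\F_p$. Since $\OO$ is free over $\Z$, there is then an
additive map $\lambda:\OO\to\Z$ which is not zero modulo $p$ and
satisfies $\lambda(V)\subset p\Z$.

\medskip
\noindent{\bf Proof of Theorem~\ref{main}(b):} For $k=2$ the
statement is part of Theorem~\ref{two}, which is deduced in
Section~\ref{sec:two} from part (a) and Proposition~\ref{sharp}. Let
$k\geq3$. By part (a), the numbers $(S_k(a,c)-S_k(1,c))/2r$ generate
a subgroup $V$ of $\OO$. By Proposition~\ref{sharp} and the
observation above, $V=\OO$. Hence $\Lambda_k$ is generated by $2r\OO$
and the numbers $S_k(1,tN)=P(tq_2)$ with $t\geq1$. The polynomial
$P(tq_2)$ has degree at most $k-2$ in $t$, and it vanishes at $t=0$.
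By Newton's interpolation formula, each of its values at an integer
is an integral combination of the values at $t=1,\ldots,k-2$. \done

\subsection{Corollaries of Theorem~\ref{main}}
\label{sec:cor}

\noindent{\bf Proof of Corollary~\ref{composite}:} It suffices to
show that $P(c')/r\in2\OO_p$ for every prime $p$ of which $q_1$ is
not a power. By Lemma~\ref{bern}, $B_{l,\chi}/l\in2\OO_p$ for
$l\geq2$. If $q_2$ is not a power of $p$, the assertion follows from
(\ref{P1}). If $q_2$ is a power of $p$, then $p\mid c'$, and
$c'^{\,l-1}/(l-1)\in p\Z_{(p)}$ for $l\geq2$. Since
$pB_{k-l,\psi}\in\OO_p$, the assertion follows from (\ref{P2}). \done

\noindent{\bf Proof of Corollary~\ref{quadratic}:} Here $\OO=\Z$, and
$\Lambda_k=(2r/D)\Z$ for a positive integer $D$. By
Corollary~\ref{composite}, $D=1$ unless $q_1$ is a power of a prime
$p$, and in that case $D$ is a power of $p$. The conductor $q_1$ is
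then an odd prime, or $4$, or $8$.

We first show that $pP(c')\in\Z_{(p)}$. If $q_2$ is not a power of
$p$, this follows from Lemma~\ref{bern} and the formula
\[
P(c')=\sum_{l=2}^{k-1}\binom{k-1}l B_{l,\chi}\,
\frac{B_{k-l,\psi}}{k-l}\,c'^{\,l-1}.
\]
If $q_2$ is a power of $p$, then $p\mid c'$, and $4\mid c'$ when
$p=2$. So $c'^{\,l-1}/(l(l-1))\in p\Z_{(p)}$ for $l\geq2$, and we use
(\ref{P2}). In both cases we conclude that $D\mid2rp$.

Suppose that $q_1$ is an odd prime. If $D=1$ we take $\delta=2r$.
Otherwise $2r/D=\delta/q_1$, where $\delta=2r/(D/p)$ is an integer
dividing $2r$.

Suppose that $q_1=4$. If $D\leq2$ we take $\delta=2r/D$. Otherwise
$2r/D=\delta/4$, where $\delta=2r/(D/4)$ is an integer dividing $2r$.

Suppose finally that $q_1=8$. Then $A_\chi(\exp x)$ is
$\cosh x/\cosh2x$ or $-\sinh x/\cosh2x$, so all the numbers
$B_{l,\chi}/l$ are integers. The proof of Corollary~\ref{composite}
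now gives $P(c')/r\in\Z_{(2)}$. Hence $D\leq2$, and we take
$\delta=2r/D$. \done

As an illustration let $k=4$, and let both characters be odd and
quadratic. Then $P(x)=B_{3,\chi}B_{1,\psi}x^2$ and
$\Lambda_4=6\Z+P(q_2)\Z$. We obtain the following values. The last
row agrees with the table computed in \cite{Tr}.
\[
\begin{array}{c|cccccc}
(q_1,q_2)&(3,3)&(3,4)&(4,3)&(4,4)&(3,7)&(7,3)\\ \hline
P(q_2)&-2&-16/3&-9/2&-12&-98/3&-144/7\\
\mbox{generator of }\Lambda_4&2&2/3&3/2&6&2/3&6/7
\end{array}
\]

The last column also shows that the values need not form a group. For
a principal pair $(a,21t)$, Theorem~\ref{main}(a) gives
\[
\tfrac76\,S_4(a,21t)\equiv-24t^2\equiv(2t)^2\pmod7 .
\]
Since $-1$ is not a square modulo $7$, the element $-6/7$ of
$\Lambda_4$ is not a value. Matrices with $c<0$ do not change this,
nor do they enlarge any of the groups $\Lambda_k$. Indeed, the
definition in \cite{Tr} gives $S_k(a,c)=-\chi_1(-1)S_k(a,-c)$ for
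them.

\subsection{The image in weight two}
\label{sec:two}

\noindent{\bf Proof of Theorem~\ref{two}:} For $k=2$ we have $P=0$.
So Theorem~\ref{main}(a) says that $S(\gamma)\in2\OO$ for every
$\gamma\in\Gamma_1(N)$ with $c>0$. Since $S$ is a homomorphism and
vanishes on translations, $S(\Gamma_1(N))\subset2\OO$.

Let $\Gamma\subset\Gamma_1(N)$ be a congruence subgroup, and suppose
that $\frac12S(\Gamma)\neq\OO$. Then there are a prime $p$ and an
additive map $\lambda:\OO\to\Z$, not zero modulo $p$, such that
$\lambda(\frac12S(\Gamma))\subset p\Z$. The map $\gamma\mapsto\gamma'$
of Theorem~\ref{svy} is an automorphism of $\Gamma_1(N)$. It takes
$\Gamma$ to a congruence subgroup $\Gamma'$, and
$S(\Gamma)=S'(\Gamma')$. Interchanging the characters if necessary,
we may therefore assume that $p\nmid q_1$ or $p\mid q_2$.

Choose a multiple $M$ of $N$ with $\Gamma(M)\subset\Gamma$. The group
$\Gamma_1(M)$ is generated by $\Gamma(M)$ and the translations, so
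$S(\Gamma_1(M))\subset S(\Gamma)$. Thus
$\lambda(\frac12S_2(a,c))\in p\Z$ for all principal pairs with
$M\mid c$ and $a\equiv1\pmod M$. As $S_2(1,c)=0$, this contradicts
Proposition~\ref{sharp}. \done

\noindent{\bf Proof of Proposition~\ref{gamma0}:} For $r=1$ the
polynomial $\Pi$ is the constant $B_{1,\chi}$. The function
$g=B_{1,\chi}\psi$ is odd, and $h-g$ takes values in $\OO$ by
(\ref{RPi}). Lemma~\ref{odd}(ii) gives
$\langle g,d\rangle=\overline{\psi}(d)\beta$, and
Proposition~\ref{one} gives $\langle h,1\rangle=0$. So by (\ref{Sh})
and Lemma~\ref{odd}(i),
\[
S_2(a,c)=\psi(d)\big(\langle g,d\rangle+\langle h-g,d\rangle\big)
\equiv\psi(d)\big(\overline{\psi}(d)\beta-d\beta\big)\pmod{2\OO}.
\]
This is (\ref{eq:gamma0}), and it shows that every value lies in one
of the stated cosets.

Conversely, let $d$ be prime to $2N$, and choose
$\gamma_0\in\Gamma_0(N)$ with bottom row $(N,d)$. By
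Theorems~\ref{svy} and~\ref{two}, $S$ maps $\Gamma_1(N)\gamma_0$ onto
$S(\gamma_0)+2\OO$, which is the coset belonging to $d$. Every value
of $S$ is a value of $S_2$, because $S(-\gamma)=S(\gamma)$ and
$S_2(1,N)=0$. Finally, $\beta=0$ if the characters are even. \done

\small
\begin{thebibliography}{10}

\bibitem{Ca}
L.~Carlitz.
\newblock Arithmetic properties of generalized Bernoulli numbers.
\newblock {\em J. Reine Angew. Math.}, 202 (1959), 174--182.

\bibitem{Gi}
K.~Girstmair.
\newblock On the values of Dedekind sums.
\newblock arXiv:1610.05588.

\bibitem{HV}
J.~Heumann, V.~Vatsal.
\newblock Modular symbols, Eisenstein series, and congruences.
\newblock {\em J. Th\'eor. Nombres Bordeaux}, 26 (2014), 709--756.

\bibitem{HZ}
F.~Hirzebruch, D.~Zagier.
\newblock {\em The Atiyah--Singer Theorem and Elementary Number Theory}.
\newblock Publish or Perish, Boston, 1974.

\bibitem{KMSY}
E.S.~Knight, C.A.~Matos, A.~Sefidi, M.P.~Young.
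\newblock The image of the generalized Dedekind sum.
\newblock arXiv:2503.09741.

\bibitem{KL}
D.S.~Kubert, S.~Lang.
\newblock {\em Modular Units}.
\newblock Grundlehren Math. Wiss. 244, Springer-Verlag, 1981.

\bibitem{La}
A.~L\"ageler.
\newblock The values of Dedekind sums: a proof of Girstmair's conjecture.
\newblock arXiv:2612.03767.

\bibitem{Ma}
M.~Majure.
\newblock Algebraic properties of the values of newform Dedekind sums.
\newblock arXiv:2208.13060.

\bibitem{NRY}
E.~Nguyen, J.J.~Ramirez, M.P.~Young.
\newblock The kernel of newform Dedekind sums.
\newblock arXiv:2008.06077.

\bibitem{RG}
H.~Rademacher, E.~Grosswald.
\newblock {\em Dedekind Sums}.
\newblock Carus Math. Monographs 16, Math. Assoc. of America, 1972.

\bibitem{Sh}
G.~Shimura.
\newblock {\em Introduction to the Arithmetic Theory of Automorphic Functions}.
\newblock Princeton Univ. Press, 1971.

\bibitem{Shi}
T.~Shintani.
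\newblock On evaluation of zeta functions of totally real algebraic
number fields at non-positive integers.
\newblock {\em J. Fac. Sci. Univ. Tokyo Sect. IA}, 23 (1976), 393--417.

\bibitem{St}
G.~Stevens.
\newblock The cuspidal group and special values of $L$-functions.
\newblock {\em Trans. Amer. Math. Soc.}, 291 (1985), 519--550.

\bibitem{SVY}
T.~Stucker, A.~Vennos, M.P.~Young.
\newblock Dedekind sums arising from newform Eisenstein series.
\newblock {\em Int. J. Number Theory}, 16 (2020); arXiv:1907.01524.

\bibitem{Tr}
P.~Tranbarger.
\newblock Higher weight generalized Dedekind sums.
\newblock arXiv:2512.17139.

\bibitem{Wa}
L.C.~Washington.
\newblock {\em Introduction to Cyclotomic Fields}.
\newblock Second edition, Springer-Verlag, 1997.

\end{thebibliography}
\end{document}
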